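\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{A characterization problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Structure of measures which satisfy Ehrhard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in dimensions $n\ge2$ Gaussian measures are \textit{characterized} by Ehrhard's inequality among log-concave measures, and indeed among all probability measures with finite moments of every order. No symmetry or regularity is assumed. More precisely, any other measure satisfying the inequality has a density $V^{-(n+\eta)}$, where $V$ is convex and $\eta<\infty$ is the critical order of its moments. If the inequality holds for non-convex sets as well, then $V$ differs from a norm by a bounded function, and the measure is elliptical when $\eta\ge1$. We also show that generalized Ehrhard symmetrization can preserve convexity only for elliptical measures. Finally, we exhibit measures for which Ehrhard's inequality holds for convex sets and fails for Borel sets.
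\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper shows that for $n\ge2$ a probability measure on $\R^n$ which satisfies Ehrhard's inequality is either Gaussian or heavy-tailed. In particular, there is no log-concave example other than the Gaussians. On the line the corresponding statement is false.

Let $\gamma_n$ be the standard Gaussian measure and $\Phi(t)=\gamma_1((-\infty,t])$. Ehrhard \cite{Ehr} used his symmetrization to prove that
\[
\Phi^{-1}(\gamma_n(\alpha K+\beta L))\ge\alpha\Phi^{-1}(\gamma_n(K))+\beta\Phi^{-1}(\gamma_n(L))
\]
for convex sets $K,L$ and $\alpha,\beta>0$ with $\alpha+\beta=1$. Parallel half-spaces give equality, so this solves the Brunn--Minkowski problem in Gauss space. Convexity was removed for one set by Lata{\l}a \cite{Lat} and for both by Borell \cite{Bor03}. For convex sets the inequality persists when $\alpha+\beta\ge1$; see \cite{LS,Bor08}. One would like to know how much of this belongs to the Gaussian measure alone.

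\begin{problem}\label{problem}
Describe the probability measures for which parallel half-spaces solve the Brunn--Minkowski problem. In particular, decide whether for $n\ge2$ there is a log-concave or light-tailed example which is not Gaussian.
\end{problem}

The question of non-Gaussian examples goes back to Barthe and Huet \cite{BH}. Ivanisvili \cite{Iva} proved that, among even measures on the line with a smooth positive density and a finite fifth moment, only Gaussians satisfy the functional form of the inequality. That form concerns the product of the measure with itself. Non-product examples were found only recently. Building on a symmetrization of Byczkowski and \.Zak \cite{BZ}, Huang, Tang and Wang \cite{HTW} proved the inequality for convex sets under the Student densities $C(1+|x|^2)^{-(n+\eta)/2}$, $\eta>0$, with $\Phi$ replaced by the distribution function of a coordinate.

The closest earlier work is that of Byczkowski, Ma{\l}ecki and \.Zak \cite{BMZ}, who study continuous radial densities $f$. They give a sufficient condition, exclude bounded support, and decide which isotropic stable laws satisfy the inequality. They also show that \textit{if} the marginal tail is asymptotic to $Ct^{-\eta}$, then $f^{-1/(n+\eta)}$ must be convex. These theorems assume rotation invariance, and they do not decide what happens between bounded support and power tails. We work with arbitrary measures.

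\begin{definition}[Ehrhard measures]\label{d:E}
Let $\mathscr P(\R^n)$ be the class of Borel probability measures which are not concentrated on a hyperplane. A {\bf profile} is a continuous, strictly increasing $\Psi:(0,1)\to\R$ with $\Psi(1-p)=-\Psi(p)$. We put $\Psi(1):=\Psi(1-)\in(0,\infty]$. We call $\mu\in\mathscr P(\R^n)$ an {\bf Ehrhard measure} if, for some profile,
\begin{equation}\label{e:E}
\Psi(\mu(\alpha K+\beta L))\ge\alpha\Psi(\mu(K))+\beta\Psi(\mu(L))
\end{equation}
for all compact convex $K,L$ of positive measure and all $\alpha,\beta>0$ with $\alpha+\beta=1$. It is a {\bf strong Ehrhard measure} if some translate satisfies \eqref{e:E} for these sets whenever $\alpha,\beta>0$ and $\alpha+\beta\ge1$.
\end{definition}

The symmetry of $\Psi$ is forced by Problem \ref{problem}. Indeed, suppose \eqref{e:E} holds for the quantile function $\Psi_1$ of one linear functional and for the quantile function $\Psi_2(p)=-\Psi_1(1-p)$ of its negative. Testing on half-spaces shows that $\Psi_1\circ\Psi_2^{-1}$ and its inverse are both concave. Hence $\Psi_1=a\Psi_2+b$ with $a>0$. Replacing $p$ by $1-p$ gives $a=1$, so $\Psi_1-b/2$ is a profile.

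\begin{theorem}[Main Theorem]\label{t:main}
Let $n\ge2$ and let $\mu\in\mathscr P(\R^n)$ have finite moments of all orders; for example, let $\mu$ be log-concave. Then $\mu$ is an Ehrhard measure if and only if it is Gaussian.
\end{theorem}

Sufficiency is Ehrhard's theorem. Necessity is contained in the next result. We call a measure {\bf elliptical} if it is an invertible affine image of a rotation invariant measure.

\begin{theorem}[Dichotomy]\label{t:dich}
Let $n\ge2$ and let $\mu$ be an Ehrhard measure on $\R^n$ which is not Gaussian. Then there is $\eta\in[0,\infty)$ with the following properties.
\begin{enumerate}
\item Every non-zero linear functional has a finite $p$-th absolute moment for $0<p<\eta$ and an infinite one for $p>\eta$.
\item $\mu$ has density $V^{-(n+\eta)}$ for a convex function $V:\R^n\to(0,\infty)$.
\item If $\eta\ge2$, then $\mu$ is elliptical.
\end{enumerate}
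\end{theorem}

The two extensions of Ehrhard's theorem mentioned above are more rigid still.

\begin{theorem}[Strong Ehrhard measures]\label{t:strong}
Let $n\ge2$ and $\mu\in\mathscr P(\R^n)$.
\begin{enumerate}
\item If, for some profile, \eqref{e:E} holds with $\alpha+\beta=1$ for all compact sets of positive measure, then $\mu$ is a strong Ehrhard measure.
\item A non-Gaussian strong Ehrhard measure has $\eta>0$ and has a center of symmetry. If the center is placed at the origin, there is a norm $N$ such that
\begin{equation}\label{e:norm}
N(x)\le V(x)\le N(x)+V(0)\qquad\text{for all }x\in\R^n.
\end{equation}
If $\eta\ge1$, the measure is elliptical.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:classes}
Let $n\ge2$ and $\mu\in\mathscr P(\R^n)$.
\begin{enumerate}
\item If two non-zero linear functionals are independent under $\mu$, then $\mu$ is an Ehrhard measure if and only if it is Gaussian.
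\item If $\mu$ is stable, then it is a strong Ehrhard measure if and only if it is Gaussian or an affine image of the isotropic Cauchy law.
\end{enumerate}
\end{corollary}

Part (1) needs neither the smoothness nor the moments assumed in \cite{Iva}, and part (2) allows an arbitrary spectral measure.

The examples in \cite{HTW,BMZ} are obtained by generalized Ehrhard symmetrization. Our last theorem determines the reach of that method. The class $\mathscr W(\R^n)$ of regular densities and the symmetrizations $S_v$ are defined in Section \ref{s:prelim}.

\begin{theorem}[Symmetrization]\label{t:symm}
Let $n\ge2$ and $\mu\in\mathscr W(\R^n)$. Then $S_v$ preserves convexity for every $v\in\mathbb S^{n-1}$ if and only if $\mu$ is an affine image of a measure with density $\varphi(|x|^2)$ for which the function $g$ defined by
\begin{equation}\label{e:g}
\int_{-\infty}^{g(y,a,b)}\varphi(y^2+t^2)\,dt=\int_a^b\varphi(y^2+t^2)\,dt
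\end{equation}
is concave on $\{(y,a,b)\in\R^3:a<b\}$. In that case $\mu$ is an Ehrhard measure, and so it is Gaussian if all its moments are finite.
\end{theorem}

Combining Theorems \ref{t:strong} and \ref{t:symm}, we show in Example \ref{ex:borel} that the densities $C(\sqrt{1+|x|^2}-c)^{-(n+\eta)}$, $0<c<1$, satisfy \eqref{e:E} for convex sets but not for compact sets. So the passage from Ehrhard's theorem to Borell's has no analogue for general measures.

\begin{remark}
Theorem \ref{t:main} answers the second question in Problem \ref{problem} completely, and it fails for $n=1$ (Example \ref{ex:logistic}). For heavy-tailed measures, Theorems \ref{t:dich} and \ref{t:strong} give necessary conditions only. We do not know whether non-elliptical Ehrhard measures exist when $\eta<2$.
\end{remark}

Our method comes from McCurdy and Yeh \cite{MY}, who characterized isotropic Gaussians by a symmetrization inequality for the perimeter. They show that half-spaces are extremal in \textit{every} direction, perturb these half-spaces to obtain a product structure, and then use symmetry to identify the measure. We follow the same three steps. The main difference is in the second. For the perimeter, the first variation is an equation between parallel slices of $\mu$. For \eqref{e:E} it says only that the spread of a slice is a convex function of its height, as was observed for continuous radial densities in \cite{BMZ}. The Student measures show that this function need not be constant. We prove that every Ehrhard measure has a well-defined tail exponent, and that the function is constant when the exponent is infinite. The ``see a hole, fill it in'' argument of \cite{MY} is used in the proof of Theorem \ref{t:symm}.

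Section \ref{s:prelim} fixes notation. Section \ref{s:half} studies the marginals, and Section \ref{s:light} carries out the first variation. Sections \ref{s:dich}, \ref{s:strong} and \ref{s:symm} prove Theorems \ref{t:dich}, \ref{t:strong} and \ref{t:symm}. The two examples are in the appendices.

\section{Definitions and preliminaries}\label{s:prelim}

We write $B_r(x)$ for the closed Euclidean ball and $\omega_n$ for the volume of $B_1(0)$.

\subsection{Ehrhard measures}
Given an Ehrhard measure $\mu$ with profile $\Psi$, set
\[
h(K):=\Psi(\mu(K)),\qquad R:=\Psi(1),\qquad F:=\Psi^{-1},\qquad \bar F:=1-F,\qquad Q:=-\Psi .
\]
Extended by $0$ and $1$ outside $(-R,R)$, the function $F$ is the continuous distribution function of a symmetric random variable $\xi$. Note that $Q=\bar F^{-1}$.

By exhaustion with compact sets, \eqref{e:E} extends to closed convex sets. Taking preimages, we see that the image of $\mu$ under a surjective affine map is an Ehrhard measure with the same profile. Also, given the case $\alpha+\beta=1$, the case $\alpha+\beta\ge1$ of \eqref{e:E} is equivalent to
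\begin{equation}\label{e:dil}
h(rK)\ge r\,h(K)\qquad(r\ge1)
\end{equation}
for closed convex $K$ of positive measure.

\subsection{Generalized Ehrhard symmetrization}
Let $\mathscr W(\R^n)$ be the class of probability measures with a positive continuous density $f$ such that $t\mapsto\sup_{y\in B}f(y+tv)$ is integrable for every bounded $B\subset\R^n$ and every $v\in\mathbb S^{n-1}$.

\begin{definition}
Let $\mu\in\mathscr W(\R^n)$, $v\in\mathbb S^{n-1}$, and let $K$ be closed and convex. For $y\in v^\perp$ put
\[
G(y,t):=\int_{-\infty}^tf(y+uv)\,du,\qquad m_K(y):=\int_\R\chi_K(y+uv)f(y+uv)\,du .
\]
The {\bf generalized Ehrhard symmetral} of $K$ is $S_vK:=\{y+tv:G(y,t)\le m_K(y)\}$.
\end{definition}

Up to the sign of $v$, this is the definition in \cite{MY}. Since $G$ is continuous and $m_K$ is upper semicontinuous, $S_vK$ is closed. By Fubini's theorem $\mu(S_vK)=\mu(K)$. The construction commutes with invertible affine maps. For $a<b$, define the continuous function $g_v$ by $G(y,g_v(y,a,b))=G(y,b)-G(y,a)$. The next lemma appears for radial measures in \cite{HTW,BMZ}.

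\begin{lemma}\label{l:JC}
Let $n\ge2$. Then $S_v$ preserves convexity if and only if $g_v$ is concave. In that case, for closed convex sets and $\alpha+\beta=1$,
\begin{equation}\label{e:incl}
\alpha K+\beta L\subset M\quad\Longrightarrow\quad\alpha S_vK+\beta S_vL\subset S_vM .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $S_v$ preserves convexity. Applying it to the convex hull of two segments $y_i+[a_i,b_i]v$ gives the concavity inequality for $g_v$ when $y_0\ne y_1$. The case $y_0=y_1$ follows by continuity.

Conversely, let $g_v$ be concave, $y_0+t_0v\in S_vK$, $y_1+t_1v\in S_vL$ and $\delta>0$. Choose segments $y_i+[a_i,b_i]v$ in $K$ and $L$ with $g_v(y_i,a_i,b_i)>t_i-\delta$. Let $y,t,a,b$ be the averages with weights $\alpha,\beta$. Then $y+[a,b]v\subset M$ and $g_v(y,a,b)>t-\delta$, so $G(y,t-\delta)\le m_M(y)$. Letting $\delta\to0$ gives \eqref{e:incl}. The case $K=L=M$ gives convexity.
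\end{proof}

\section{All half-spaces are extremal sets}\label{s:half}

In this section $\mu$ is an Ehrhard measure and $Z$ is a random vector with law $\mu$. Our first lemma says that parallel half-spaces of every direction give equality in \eqref{e:E}.

\begin{lemma}\label{l:marg}
For each $v\ne0$ there are $m(v)\in\R$ and $s(v)>0$ such that $v\cdot Z$ has the law of $m(v)+s(v)\xi$.
\end{lemma}

\begin{proof}
Let $F_v$ be the distribution function of $v\cdot Z$, and let $a<b$ be the ends of its support. By \eqref{e:E} for the sets $\{v\cdot x\le t\}$, the function $\ell:=\Psi\circ F_v$ is concave on $(a,b)$. In particular $F_v$ is continuous there. Applying \eqref{e:E} to the sets $\{v\cdot x\ge t\}$ shows that $\Psi(1-F_v)=-\ell$ is concave too. So $\ell$ is affine on $(a,b)$.

We claim that $F_v(b-)=1$. This is clear if $b=\infty$. Otherwise \eqref{e:E} gives $\ell(\alpha t+\beta b)\ge\alpha\ell(t)+\beta\Psi(1)$ for $t\in(a,b)$, and we let $\beta\to1$. In the same way $F_v(a+)=0$. Thus $\ell(t)=(t-m)/s$ with $s>0$, and $F_v(t)=F((t-m)/s)$ on $\R$.
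\end{proof}

Next we use slabs to attach an exponent to $\mu$. The argument is in the spirit of Bohnenblust's characterization of $L^p$ norms \cite{Boh}.

\begin{lemma}[The tail exponent]\label{l:eta}
There is $\eta\in[0,\infty]$ such that $\E|\xi|^p$ is finite for $0<p<\eta$ and infinite for $p>\eta$. If $\eta<\infty$, then $R=\infty$ and, with the convention $2^{-1/0}=0$,
\begin{equation}\label{e:slab}
\lim_{t\to\infty}\frac{\Psi(\PP(|\xi|\le t))}{t}=2^{-1/\eta}.
\end{equation}
If $0<\eta<\infty$, then, locally uniformly in $c>0$,
\begin{equation}\label{e:RV}
\lim_{\delta\to0}Q(c\delta)/Q(\delta)=c^{-1/\eta}.
\end{equation}
\end{lemma}

\begin{proof}
If $R<\infty$, take $\eta=\infty$. Assume $R=\infty$. The law of $\xi$ is an Ehrhard measure, so
\[
a\oplus b:=\Psi(\PP(-a\le\xi\le b))=Q(\bar F(a)+\bar F(b))
\]
is concave on $\{a+b>0\}$. It also increases in each variable. For $k\in\mathbb N$ let $q_k(t):=Q(k\bar F(t))$ on the half-line where $k\bar F(t)<1$. Since $q_1(t)=t$ and $q_{k+1}(t)=q_k(t)\oplus t$, every $q_k$ is concave. Moreover $0\le q_k(t)\le t$ for large $t$. Therefore
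\[
b_k:=\lim_{t\to\infty}\frac{q_k(t)}t=\lim_{\delta\to0}\frac{Q(k\delta)}{Q(\delta)}
\]
exists in $[0,1]$. The second expression shows that $b_k$ is non-increasing and that $b_{kl}=b_kb_l$. Define $\eta$ by $b_2=2^{-1/\eta}$. This gives \eqref{e:slab}.

Now $\E|\xi|^p=2\int_0^{1/2}Q^p$ is finite exactly when $\sum_{j\ge2}2^{-j}Q(2^{-j})^p$ converges. The ratio of consecutive terms tends to $2^{p/\eta-1}$, which proves the claim about moments.

Finally, let $0<\eta<\infty$. If $2^j\le k^l<2^{j+1}$, then $b_2^{j+1}\le b_k^l\le b_2^j$. Letting $l\to\infty$ gives $b_k=k^{-1/\eta}$. So \eqref{e:RV} holds for integers $c$, and hence for rationals. The general case and the uniformity follow from monotonicity in $c$.
\end{proof}

We close the section with a test for ellipticity. Put $s(0):=0$.

\begin{lemma}\label{l:ell}
Suppose that $m\equiv0$ and that there is a non-negative measure $\sigma$ such that, for all $p<2$ close to $2$,
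\[
\int|v\cdot x|^p\,d\sigma(x)=C_p\,s(v)^p\quad\text{for all }v,\qquad 0<C_p<\infty .
\]
Then $\mu$ is elliptical. In particular, every Ehrhard measure with $\eta\ge2$ is elliptical.
\end{lemma}

\begin{proof}
The hypothesis shows that $s$ is a norm. Integrate the inequality $|a+b|^p+|a-b|^p\le2|a|^p+2|b|^p$, divide by $C_p$, and let $p\to2$. This gives
\[
s(v+w)^2+s(v-w)^2\le2s(v)^2+2s(w)^2 .
\]
Replacing $v,w$ by $v+w,v-w$ gives the reverse inequality. So $s$ obeys the parallelogram law, and after a linear change of variables $s(v)=|v|$. By the Cram\'er--Wold theorem $\mu$ is then rotation invariant.

If $\eta\ge2$, then $m(v)=v\cdot\E Z$. Translate so that $m\equiv0$ and take $\sigma=\mu$.
\end{proof}

\section{Light tails force the Gaussian law}\label{s:light}

The purpose of this section is to prove the following.

\begin{lemma}\label{l:gauss}
If $n\ge2$ and $\mu$ is an Ehrhard measure with $\eta=\infty$, then $\mu$ is Gaussian.
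\end{lemma}

By Lemma \ref{l:ell} we may assume that $\mu$ is rotation invariant and that $v\cdot Z$ has the law of $|v|\xi$. Let $(X,Y)$ be the first two coordinates of $Z$. Their joint law is an Ehrhard measure on $\R^2$. We bend a half-plane into a wedge and compute the first variation. Working with quantiles lets us do this without a density.

\begin{lemma}[First variation]\label{l:var}
There is an even convex function $\kappa:(-R,R)\to[0,\infty)$ such that $\E\big[|Y|\,\big|\,X\big]=\kappa(X)$.
\end{lemma}

\begin{proof}
{\bf Step 1}: For $\varepsilon>0$ and $|u|<R$, let
\[
\phi_\varepsilon(u):=\min\{t:\PP(X+\varepsilon|Y|\le t)\ge F(u)\}.
\]
The wedges $W_t=\{x+\varepsilon|y|\le t\}$ are convex, and $\alpha W_t+\beta W_{t'}\subset W_{\alpha t+\beta t'}$. So \eqref{e:E} shows that $\phi_\varepsilon$ is convex. It is also non-decreasing, and $\phi_\varepsilon(u)\ge u$. Since $F(\xi)$ is uniform on $(0,1)$, the variable $\phi_\varepsilon(\xi)$ has the law of $X+\varepsilon|Y|$.

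{\bf Step 2}: Put $\kappa_\varepsilon(u):=(\phi_\varepsilon(u)-u)/\varepsilon$. This function is convex and non-negative, and
\[
\E\kappa_\varepsilon(\xi)=\E|Y|,\qquad\E\kappa_\varepsilon(\xi)^2\le\E Y^2 .
\]
The second relation holds because the monotone coupling of two laws on $\R$ minimizes the mean square distance. By convexity, $\kappa_\varepsilon\ge\kappa_\varepsilon(u)$ on at least one side of $u$. Hence $\kappa_\varepsilon(u)\min\{F(u),\bar F(u)\}\le\E|Y|$, and the $\kappa_\varepsilon$ are locally uniformly bounded. Along some sequence $\varepsilon\to0$ they converge locally uniformly to a convex function $\kappa\ge0$. By the $L^2$ bound, $\kappa_\varepsilon(\xi)\to\kappa(\xi)$ in $L^1$.

{\bf Step 3}: Let $\psi\in C^1(\R)$ have bounded derivative. By Step 1,
\[
\E\,\frac{\psi(X+\varepsilon|Y|)-\psi(X)}{\varepsilon}=\E\,\frac{\psi(\xi+\varepsilon\kappa_\varepsilon(\xi))-\psi(\xi)}{\varepsilon}.
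\]
In the limit, $\E[\psi'(X)|Y|]=\E[\psi'(X)\kappa(X)]$. As $\psi'$ is an arbitrary bounded continuous function, $\kappa(X)$ is the conditional expectation. Finally, $(-X,Y)$ has the same law as $(X,Y)$, so the continuous function $\kappa$ is even.
\end{proof}

\subsection{Proof of Lemma \ref{l:gauss}}
Write $a_k:=\E|\xi|^k<\infty$. By Lemma \ref{l:var} and polar coordinates, for all integers $k\ge0$,
\begin{equation}\label{e:mom}
\E\big[|\xi|^k\kappa(\xi)\big]=\E\big[|X|^k|Y|\big]=c_k\,a_{k+1},\qquad
c_k:=\frac{1}{(k+1)\int_0^{\pi/2}\cos^{k+1}\theta\,d\theta}.
\end{equation}
The integral is of order $k^{-1/2}$, so $c_k\to0$.

Since $\kappa(u)$ is a non-decreasing function of $|u|$, Chebyshev's association inequality and \eqref{e:mom} give $a_1a_k\le c_ka_{k+1}$. Therefore $a_{k+1}/a_k\to\infty$, and in particular $R=\infty$.

Suppose that $\kappa$ is not constant. An even convex function on $\R$ which is not constant satisfies $\kappa(u)\ge\delta|u|-C$ for some $\delta,C>0$. Then \eqref{e:mom} gives
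\[
\delta\le c_k+C\,a_k/a_{k+1}\longrightarrow0,
\]
a contradiction. So $\kappa\equiv a_1$, and $a_{k+1}=a_1a_k/c_k$ for all $k$. A pair of independent centered Gaussian variables with first absolute moment $a_1$ is also rotation invariant, so its moments obey the same recursion. Hence the symmetric variable $\xi$ has the moments of a Gaussian variable, and therefore is Gaussian. By Lemma \ref{l:marg}, so is $\mu$. \qed

\section{Proof of Theorem \ref{t:dich}}\label{s:dich}

Let $\mu$ be a non-Gaussian Ehrhard measure. By Lemma \ref{l:gauss} we have $\eta<\infty$, and so $R=\infty$. Parts (1) and (3) follow from Lemmas \ref{l:marg}, \ref{l:eta} and \ref{l:ell}. For part (2) we test \eqref{e:E} on small balls, as in \cite{Bor75} and \cite{BMZ}.

\medskip\noindent{\bf Step 1}: We show that $\mu$ has a positive density $f$ with $f^{-1/n}$ convex. Let
\[
f(x):=\liminf_{\varepsilon\to0}\frac{\mu(B_\varepsilon(x))}{\omega_n\varepsilon^n}\in[0,\infty].
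\]
By the differentiation theorem for measures, $f$ is a density of the absolutely continuous part of $\mu$, and the singular part is concentrated on $\{f=\infty\}$. Let $\alpha+\beta=1$. Since \eqref{e:E} implies $\mu(\alpha K+\beta L)\ge\min\{\mu(K),\mu(L)\}$, balls of radii $\varepsilon r_0$ and $\varepsilon r_1$ give
\begin{equation}\label{e:min}
(\alpha r_0+\beta r_1)^nf(\alpha x_0+\beta x_1)\ge\min\{r_0^nf(x_0),\,r_1^nf(x_1)\}.
\end{equation}

Taking $r_0=r_1$, we see that $f$ is quasi-concave. The convex set $\{f>0\}$ has full measure, whereas no half-space does. So $f>0$ everywhere. Enclosing a bounded set in a simplex shows that $f$ has a positive lower bound on it.

Suppose $f(x_0)=\infty$. Put $x_1=x_0+u$ with $|u|=1$, take $r_1=1$, and let $r_0\to0$ in \eqref{e:min}. We obtain $f(x_0+\beta u)\ge c\beta^{-n}$ for $0<\beta<1$, with $c>0$ independent of $u$. This contradicts $\int f\le1$. Hence $f$ is finite everywhere and $\mu$ is absolutely continuous. The choice $r_i=f(x_i)^{-1/n}$ in \eqref{e:min} now shows that $f^{-1/n}$ is convex. In particular, $f$ is continuous.

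\medskip\noindent{\bf Step 2}: Set $V:=f^{-1/(n+\eta)}$. If $\eta=0$, we are done. If $\eta>0$, convexity of $V$ follows from \eqref{e:E} and the next lemma, in which $\alpha+\beta$ is arbitrary.

\begin{lemma}\label{l:balls}
Let $0<\eta<\infty$, $\alpha,\beta>0$ and $x,x_0,x_1\in\R^n$. Suppose that
\[
h(B_{\alpha r_0+\beta r_1}(x))\ge\alpha h(B_{r_0}(x_0))+\beta h(B_{r_1}(x_1))\qquad\text{for all }r_0,r_1>0.
\]
Then $V(x)\le\alpha V(x_0)+\beta V(x_1)$.
\end{lemma}

\begin{proof}
By \eqref{e:RV} and the continuity of $f$, for every $z$ and $r>0$,
\[
\lim_{\varepsilon\to0}\frac{-h(B_{\varepsilon r}(z))}{Q(\omega_n\varepsilon^n)}=(r^nf(z))^{-1/\eta}=r\Big(\frac{V(z)}r\Big)^{1+n/\eta}.
\]
Take $r_i=\varepsilon V(x_i)$ in the hypothesis and put $r=\alpha V(x_0)+\beta V(x_1)$. In the limit we find $r(V(x)/r)^{1+n/\eta}\le r$, which is the claim.
\end{proof}

This proves Theorem \ref{t:dich}, and with it Theorem \ref{t:main}. \qed

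\medskip
The sublevel sets of $V$ are convex and have finite volume, so those with an interior point are bounded. By convexity there is $c>0$ such that
\begin{equation}\label{e:growth}
V(x)\ge c(1+|x|).
\end{equation}

\subsection{Proof of Corollary \ref{c:classes} (1)}
Suppose $\mu$ is a non-Gaussian Ehrhard measure. The joint law of the two functionals is a non-Gaussian Ehrhard measure on $\R^2$ with the same profile, and so with the same $\eta$. Its density is $f_1(x_1)f_2(x_2)=V(x)^{-(2+\eta)}$ almost everywhere. Fixing a suitable $x_2$ and using \eqref{e:growth}, we get $f_1(x_1)\le C(1+|x_1|)^{-2-\eta}$ almost everywhere. Thus the first functional has a finite moment of order $\eta+\frac12$, contrary to Theorem \ref{t:dich} (1). \qed

\section{Proof of Theorem \ref{t:strong}}\label{s:strong}

\subsection{Proof of part (1)}
By Theorem \ref{t:dich}, $\mu$ has a positive density.

\medskip\noindent{\bf Step 1}: We pass to complements, a device familiar from the Gaussian case. Let $K,A$ be convex bodies and $t>0$, and let $U$ be the complement of $(1+t)K-tA$. Then $\frac t{1+t}A+\frac1{1+t}U$ is disjoint from $K$. The open set $U$ is an increasing union of compact sets, so \eqref{e:E} applies to $A$ and $U$. Using $\Psi(1-p)=-\Psi(p)$, we obtain
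\begin{equation}\label{e:compl}
h\big((1+t)K-tA\big)\ge(1+t)h(K)+t\,h(A).
\end{equation}
By exhaustion this extends to closed convex sets of positive measure. If $\mu$ is even, the choice $A=-K$ gives \eqref{e:dil} with $r=1+2t$. So it suffices to find a center of symmetry, and we may assume that $\mu$ is not Gaussian.

\medskip\noindent{\bf Step 2}: Apply \eqref{e:compl} to $K=A=\{|v\cdot x-m(v)|\le us(v)\}$. It shows that $\Psi(\PP(|\xi|\le u))/u$ is non-decreasing in $u$. This ratio is positive for large $u$, so $\eta>0$ by \eqref{e:slab}.

Now take $t=1$, $K=B_{r_0}(0)$ and $A=B_{r_1}(x)$. Lemma \ref{l:balls} gives $V(-x)\le2V(0)+V(x)$ for all $x$. Together with \eqref{e:growth}, this yields
\[
|f(x)-f(-x)|\le C(1+|x|)^{-n-\eta-1}.
\]
Hence the integral $a:=\frac12\int x\,(f(x)-f(-x))\,dx$ converges absolutely, although $\mu$ may have no mean.

\medskip\noindent{\bf Step 3}: Let $\tau_j(u):=\max\{-j,\min\{u,j\}\}$. This function is odd and $1$-Lipschitz, and $\E\tau_j(s(v)\xi)=0$. Two applications of dominated convergence give
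\[
v\cdot a=\lim_{j\to\infty}\E\,\tau_j(v\cdot Z)=\lim_{j\to\infty}\E\big[\tau_j(m(v)+s(v)\xi)-\tau_j(s(v)\xi)\big]=m(v).
\]
So every $v\cdot(Z-a)$ is symmetric, and $a$ is a center of symmetry. \qed

\subsection{Proof of part (2)}
Translate $\mu$ so that \eqref{e:dil} holds.

\medskip\noindent{\bf Step 1}: For $K=\{v\cdot x\le m(v)\}$ and $r=2$, inequality \eqref{e:dil} reads $m(v)/s(v)\ge0$. Since $m(-v)=-m(v)$, we get $m\equiv0$, and $\mu$ is even. Applying \eqref{e:dil} to symmetric slabs gives $\eta>0$, as above. Applying it to balls, and using the limit in the proof of Lemma \ref{l:balls}, gives $V(rx)\le rV(x)$ for $r\ge1$.

Thus $V(rx)/r$ decreases to a limit $N(x)\le V(x)$ as $r\to\infty$. The function $N$ is even, convex and homogeneous, and it is a norm by \eqref{e:growth}. Letting $r\to\infty$ in $V(x)\le(1-\frac1r)V(0)+\frac1rV(rx)$ completes the proof of \eqref{e:norm}.

\medskip\noindent{\bf Step 2}: The measure $\mu$ may have too few moments for Lemma \ref{l:ell}. We gain one moment by subtracting $\mu$ from its limit at infinity. Let $\nu$ be the infinite measure with density $N^{-(n+\eta)}$, and let $\sigma$ have density $N^{-(n+\eta)}-f$. By \eqref{e:norm},
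\[
0\le N^{-(n+\eta)}-f\le\min\big\{N^{-(n+\eta)},\ (n+\eta)V(0)N^{-(n+\eta+1)}\big\}.
\]
Hence $\sigma$ is a non-zero, non-negative, absolutely continuous measure, and
\begin{equation}\label{e:sigma}
\int|x|^p\,d\sigma<\infty\qquad\text{for }\eta<p<\eta+1 .
\end{equation}
Moreover, $r^{n+\eta}f(rx)$ increases to $N(x)^{-(n+\eta)}$. So for $v\ne0$ and $t>0$,
\[
\nu(\{|v\cdot x|>ts(v)\})=\lim_{r\to\infty}r^\eta\,\PP(|\xi|>rt).
\]
This number is finite and does not depend on $v$. The same is therefore true of $\sigma(\{|v\cdot x|>ts(v)\})$. It follows that $\int|v\cdot x|^pd\sigma=C_ps(v)^p$ with $0<C_p<\infty$ for $\eta<p<\eta+1$. If $1\le\eta<2$, this range contains all $p<2$ close to $2$, and $\mu$ is elliptical by Lemma \ref{l:ell}. The case $\eta\ge2$ is part of Theorem \ref{t:dich}. \qed

\subsection{Proof of Corollary \ref{c:classes} (2)}
Let $\mu$ be a stable, non-Gaussian, strong Ehrhard measure, centered as above. Its index of stability is $\eta\in(0,2)$, by Theorem \ref{t:dich} (1). Choose $v$ with $\E\cos(tv\cdot Z)=e^{-t^\eta}$ for $t>0$. Since $\nu$ is homogeneous,
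\[
J(t):=\int(1-\cos(tv\cdot x))\,d\sigma(x)=ct^\eta-1+e^{-t^\eta}
\]
for some constant $c$. By \eqref{e:sigma}, $J(t)=O(t^p)$ whenever $\eta<p<\min\{\eta+1,2\}$. Hence $c=1$, $J(t)\sim t^{2\eta}/2$ as $t\to0$, and $2\eta\ge\min\{\eta+1,2\}$. So $\eta\ge1$. On the other hand, Fatou's lemma gives $\liminf_{t\to0}J(t)/t^2>0$, so $\eta\le1$. Thus $\eta=1$ and $\mu$ is elliptical. That is, $\mu$ is an affine image of the isotropic Cauchy law.

Conversely, $\gamma_n$ satisfies \eqref{e:dil} by Borell's theorem for Borel sets \cite{Bor03} and \eqref{e:compl}. The isotropic Cauchy law $\mu$ is an Ehrhard measure by \cite{HTW}, and it remains to check \eqref{e:dil}. We have
\[
\mu(rK)=\frac{\sqrt{2/\pi}}{r}\int_0^\infty\gamma_n(uK)\,e^{-u^2/(2r^2)}\,du .
\]
Given a convex body $K$, choose $H=\{x_1\le a\}$ with $\mu(H)=\mu(K)$. The difference $D(u):=\gamma_n(uK)-\gamma_n(uH)$ has the sign of the non-decreasing function $\Phi^{-1}(\gamma_n(uK))/u-a$. Also $\int_0^\infty D(u)e^{-u^2/2}du=0$. So there is $u_0>0$ with $D\le0$ on $(0,u_0)$ and $D\ge0$ on $(u_0,\infty)$. For $r\ge1$ the ratio $e^{-u^2/(2r^2)}/e^{-u^2/2}$ is non-decreasing, and therefore $\mu(rK)\ge\mu(rH)$. This is \eqref{e:dil}. \qed

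\section{Proof of Theorem \ref{t:symm}}\label{s:symm}

\noindent{\bf Step 1}: Assume that every $S_v$ preserves convexity. We construct an affine reflection in each direction. Fix $v$, and define $\rho_y(t)$ by
\[
G(y,\rho_y(t))=G(y,\infty)-G(y,t).
\]
The map $P_v(y+tv):=y+\rho_y(t)v$ is an involution. It reverses each line parallel to $v$ and preserves the measure $f\,dt$ on that line. So it preserves $\mu$. For an affine function $\ell$ on $v^\perp$,
\[
S_v\{t\ge\ell(y)\}=\{t\le\rho_y(\ell(y))\},\qquad S_{-v}\{t\le\ell(y)\}=\{t\ge\rho_y(\ell(y))\}.
\]
Both sets are convex, so $y\mapsto\rho_y(\ell(y))$ is affine. Consequently $P_v$ maps every line onto a line. Since $n\ge2$, the fundamental theorem of affine geometry shows that $P_v$ is affine.

\medskip\noindent{\bf Step 2}: Fix $0<\delta<\inf_{|v|=1}\mu(\{v\cdot x>1\})$, and let $D$ be the intersection of all closed half-spaces of measure at least $1-\delta$. Then $D$ is compact and convex, and it contains $B_1(0)$. Every $P_v$ preserves $D$, and hence its John ellipsoid. After an affine change of variables this ellipsoid is $B_1(0)$. In the new coordinates each $P_v$ is a non-trivial orthogonal map which moves points parallel to $v$. So it is the reflection in $v^\perp$. These reflections generate $O(n)$, and therefore $f(x)=\varphi(|x|^2)$.

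For a density of this form, $g_v(y,a,b)=g(|y|,a,b)$ with $g$ as in \eqref{e:g}. If $g_v$ is concave, then so is $g$, by restricting $y$ to a line. Conversely, if $g$ is concave, then it is non-increasing in $|y|$, because it is even in $y$. The triangle inequality then shows that $g_v$ is concave. By Lemma \ref{l:JC}, the equivalence is proved.

\medskip\noindent{\bf Step 3}: It remains to prove \eqref{e:E}, where $\Psi$ is the quantile function of the first coordinate. We run the hole-filling argument of \cite{MY} on triples of sets. For the radial measures considered in \cite{HTW,BMZ}, this step is carried out there with a different functional.

Let $K_0,L_0$ be convex bodies, $\alpha+\beta=1$, and $M_0=\alpha K_0+\beta L_0$. Put $a=h(K_0)$, $b=h(L_0)$ and $H_t=\{x_1\le t\}$. Let $\mathcal T$ be the family of triples $(K,L,M)$ of closed convex sets which have the same measures as $(K_0,L_0,M_0)$ and satisfy $\alpha K+\beta L\subset M$. By Lemma \ref{l:JC}, each $S_v$ maps $\mathcal T$ into itself.

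All of these sets meet a fixed ball. So any sequence in $\mathcal T$ has a subsequence along which the three distance functions converge locally uniformly to those of closed convex sets. The inclusion passes to the limit. By convexity, the characteristic functions converge off the boundaries of the limit sets, and hence in $L^1(\mu)$. Therefore
\[
\mu(K\setminus H_a)+\mu(L\setminus H_b)
\]
attains its minimum on $\mathcal T$, say at $(K,L,M)$.

Let $v_1>0$, and let $\mu_\ell$ be the measure $f\,dt$ on a line $\ell$ parallel to $v$. The sets $H_a\cap\ell$ and $S_vK\cap\ell$ are nested, so
\begin{equation}\label{e:hole}
\mu_\ell(S_vK\setminus H_a)=\mu_\ell(K\setminus H_a)-\min\{\mu_\ell(K\setminus H_a),\,\mu_\ell(H_a\setminus K)\}.
\end{equation}
The same holds for $L$ and $H_b$. Suppose that $\mu(K\setminus H_a)=\mu(H_a\setminus K)$ is positive. Choose interior points $x$ of $K\setminus H_a$ and $x'$ of $H_a\setminus K$, and let $v=(x-x')/|x-x'|$. Then $v_1>0$, and the minimum in \eqref{e:hole} is positive on an open set of lines. So $S_v$ strictly decreases the first term of our functional and does not increase the second. This contradicts minimality.

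Thus $\mu(H_a\setminus K)=0$, and $K\supset H_a$ because $K$ is closed. Likewise $L\supset H_b$. Hence $M\supset H_{\alpha a+\beta b}$, and $h(M_0)=h(M)\ge\alpha a+\beta b$. This is \eqref{e:E}. The last assertion of the theorem follows from Theorem \ref{t:main}. \qed

\section{Appendix A: A log-concave example on the line}

The logistic law, which serves the same purpose in \cite{MY}, shows that $n\ge2$ is needed.

\begin{example}\label{ex:logistic}
The measure $\mu$ on $\R$ with distribution function $(1+e^{-t})^{-1}$ is a log-concave Ehrhard measure.
\end{example}

\begin{proof}
The density $(2\cosh(t/2))^{-2}$ is log-concave. With $\Psi(p)=\log\frac p{1-p}$ and $a+b>0$,
\[
\Psi(\mu([-a,b]))=\log(e^{a+b}-1)-\log(2+e^a+e^b).
\]
The first logarithm is concave in $(a,b)$ and the second is convex.
\end{proof}

\section{Appendix B: Convex sets and Borel sets}

\begin{example}\label{ex:borel}
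Let $n\ge2$, $\eta>0$ and $0<c<1$. The probability measure with density proportional to
\[
\big(\sqrt{1+|x|^2}-c\big)^{-(n+\eta)}
\]
satisfies \eqref{e:E} with $\alpha+\beta=1$ for compact convex sets, but not for all compact sets.
\end{example}

\begin{proof}
Up to a common factor, $V(x)=\sqrt{1+|x|^2}-c$ and the only candidate for $N$ in \eqref{e:norm} is $|x|$. Since $V(x)<|x|$ for large $|x|$, the negative assertion follows from Theorem \ref{t:strong}.

For the positive assertion, by Theorem \ref{t:symm} it suffices to show that $g$ is concave. The calculation is adapted from \cite{BMZ}, whose hypothesis $w\ge zw'$ (in the notation below) fails here.

\medskip\noindent{\bf Step 1}: Put $k=n+\eta$, $u=\sqrt{1+z}$, $\varphi(z)=(u-c)^{-k}$ and
\[
w(z):=-\frac{\varphi(z)}{2\varphi'(z)}=\frac{u(u-c)}k .
\]
Then $kw'=1-c/(2u)>0$, $kw''=c/(4u^3)>0$, and
\begin{equation}\label{e:w}
k^2\big[w'(w-zw')+2zww''\big]=\tfrac14(1-c^2)+\tfrac34(1-c/u)^2>0 .
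\end{equation}
For real $x,y$ let $H(y,x)=\varphi(y^2+x^2)$ and $T(y,x)=\int_x^\infty H(y,t)\,dt$. From now on $w$ is evaluated at $z=x^2+y^2$, so that $H_x=-xH/w$ and $H_y=-yH/w$. Fix $y,\tau,q\in\R$. Let $E(x,\zeta)$ be the second derivative of $T$ at $(y,x)$ in the direction $(\tau,\zeta)$, minus $2q$ times the first derivative. Explicitly,
\[
E(x,\zeta)=\tau^2T_{yy}-2q\tau T_y+\frac Hw\big[x\zeta^2+2(y\tau+qw)\zeta\big].
\]
For $x>0$ we have $E(x,\zeta)\ge-B(x)$, with equality when $x\zeta+y\tau+qw=0$, where
\[
B(x):=\frac{H(y\tau+qw)^2}{wx}+2q\tau T_y-\tau^2T_{yy}.
\]

\medskip\noindent{\bf Step 2}: We claim that $B(x)/T(y,x)$ is non-increasing on $(0,\infty)$. We have $B(\infty)=0$, and differentiation gives $B'=-H\Lambda$ with
\[
\Lambda=\Big(1-2w'+\frac w{x^2}\Big)q^2+\frac{2y}{x^2}\,q\tau+\frac z{wx^2}\,\tau^2 .
\]
So $B/T$ is the $H$-weighted average of $\Lambda$ over $(x,\infty)$, and it suffices to show that $\Lambda$ is non-increasing. In the variable $r=x^2$,
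\[
-r^2\partial_r\Lambda=(w-rw'+2r^2w'')\,q^2+2y\,q\tau+\frac{y^2w+zrw'}{w^2}\,\tau^2 .
\]
The last coefficient is positive, and the determinant of this quadratic form is
\[
\frac{r^2}{w^2}\big[w'(w-zw')+2w''(y^2w+zrw')\big].
\]
This is clearly non-negative if $w\ge zw'$. Otherwise $y^2w+zrw'\ge zw$, and it is positive by \eqref{e:w}. The claim follows.

\medskip\noindent{\bf Step 3}: Put $x_1=-a$, $x_2=b$ and $x_3=-g(y,a,b)$. Since $T(y,x)+T(y,-x)=2T(y,0)$, equation \eqref{e:g} reads
\begin{equation}\label{e:three}
T(y,x_1)+T(y,x_2)+T(y,x_3)=2T(y,0).
\end{equation}
Move $(y,x_1,x_2)$ with constant velocity $(\tau,\zeta_1,\zeta_2)$, and let $\zeta_3=\dot x_3$. Differentiating \eqref{e:three} once and twice, we find that for every $q$,
\begin{equation}\label{e:acc}
H(y,x_3)\,\ddot x_3=\sum_{i=1}^3E(x_i,\zeta_i)-2E(0,0).
\end{equation}
We must show that this is non-negative. By continuity we may assume that no $x_i$ vanishes.

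If all $x_i$ are positive, choose $q=-y\tau/w(y^2)$. Then $y\tau+qw=O(x^2)$ as $x\to0$, so $B(0+)=-E(0,0)$. Thus \eqref{e:acc} is at least $2B(0+)-\sum_iB(x_i)$, which is non-negative by Step 2 and \eqref{e:three}.

Otherwise some $x_j$ is negative. Let $i,l$ be the other two indices. Then $T(y,x_i)+T(y,x_l)=T(y,-x_j)$, so $x_i,x_l>-x_j>0$. The symmetry of $T$ gives $E(x_j,\zeta_j)-2E(0,0)=-E(-x_j,-\zeta_j)$. Choose $q$ so that $E(-x_j,-\zeta_j)=-B(-x_j)$. Then \eqref{e:acc} is at least $B(-x_j)-B(x_i)-B(x_l)$, which is again non-negative by Step 2. Hence $g$ is concave.
\end{proof}

\end{document}
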